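\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title{A Short Proof of Local Monomialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Suppose that a regular local ring $S$ dominates a regular local ring $R$. The extension is called monomial if, for suitable regular systems of parameters $(x_1,\ldots,x_m)$ of $R$ and $(y_1,\ldots,y_n)$ of $S$, it is given by equations
\begin{equation}\label{eqMon}
x_i=\delta_i\,y_1^{c_{i1}}\cdots y_n^{c_{in}}\qquad(1\le i\le m),
\end{equation}
where the $\delta_i$ are units of $S$ and $(c_{ij})$ is a matrix of nonnegative integers of rank $m$. Few extensions are of this kind. Cutkosky proved that in characteristic zero every extension of algebraic local rings becomes monomial after both rings are blown up along a given valuation. We give a short proof of this theorem.

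\subsection{Local monomialization}
The terminology is recalled in Section \ref{Not}.

\begin{Theorem}[Cutkosky \cite{C1}, \cite{C2}]\label{Main}
Let $K\subset K^*$ be algebraic function fields over a field $k$ of characteristic zero, and let $\nu$ be a valuation of $K^*$, trivial on $k$. Let $R$ and $S$ be algebraic local rings of $K$ and $K^*$, with $R$ dominated by $S$ and $S$ dominated by $\nu$. Then there are sequences of monoidal transforms $R\to R'$ and $S\to S'$ along $\nu$, ending in regular local rings, such that $S'$ dominates $R'$ and $R'\subset S'$ is monomial.
\end{Theorem}

There is no restriction on the rank or the residue field of $\nu$, or on the transcendence degree of $K^*$ over $K$. Resolution of singularities gives (\ref{eqMon}) without the condition on the rank of $(c_{ij})$, so this condition is the substance of the theorem. We obtain the more precise Theorem \ref{Final}. It gives, in every rank, the normal form which \cite{C2} gives in rank 1, and it principalizes a given ideal, as in \cite{C4}.

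\subsection{Earlier proofs}
The theorem is proven in \cite{C1} when $K^*$ is finite over $K$, and in general in \cite{C2}, which builds on \cite{C1}. The argument first treats valuations of rank 1. It extends them to completions, lowers multiplicities by formal changes of variables and Zariski's Perron transforms \cite{Z1}, and then approximates the formal transforms by algebraic ones. An induction on the rank follows.

Cutkosky's proof for analytic maps \cite{C3} does not depend on the rank. He notes there that it can be adapted to shorten the algebraic proof, but that residue field extensions and the approximation of formal constructions would remain. Belotto da Silva and Bierstone \cite{BB} gave a different proof, using logarithmic derivations tangent to the fibres, and it is the closest to ours. In the algebraic case their blowups are local for the \'etale topology, so a further descent is needed to reach Theorem \ref{Main}. The global theorems of \cite{AK}, \cite{ADK} and \cite{ATW} allow modifications which are not products of monoidal transforms.

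We use none of these results. Apart from textbook algebra we need only Hironaka's theorem, and that only to prepare $R$ and $S$ at the start. All ranks and residue fields are treated together, and every center is defined in the local ring being blown up, so nothing has to be approximated or descended. There are no Tschirnhaus transformations and no multiplicities to follow. A completion occurs in one lemma, to test whether an ideal is generated by monomials.

\subsection{The method}
We choose ordered logarithmic coordinates $u_1,\ldots,u_N$, with derivations $\partial_j=u_j\,\partial/\partial u_j$, and only make changes of coordinates which preserve the algebraic closures of the fields $k(u_1,\ldots,u_j)$. Suppose that $g$ depends only on $u_1,\ldots,u_j$ and that $\partial_jg$ is already a monomial. The ideal $(g,\partial_jg)$ is then stable under $\partial_j,\ldots,\partial_N$, and by induction it can be principalized using the first $j-1$ coordinates. After this, either $g$ is a monomial, or $g/\partial_jg$ is a regular parameter which can serve as the new $j$-th coordinate. Applied to the successive derivatives of a function, this proves a relative principalization theorem (Theorem \ref{Princ}). Applied once in $R$ and once in $S$, it increases the number of coordinates which the two rings share (Theorem \ref{Next}).

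Several ideas are borrowed. Treating the coordinates of $R$ one at a time, working with parameters of rationally independent values, and replacing an algebraic function by a multiple lying in a smaller ring come from \cite{C1} and \cite{C2}. The use of ideals stable under relative logarithmic derivations comes from \cite{BB} and Section 3 of \cite{ATW}. Theorem \ref{Princ} and Lemma \ref{Diff} correspond to Steps I.A and I.B of \cite{BB}. Preparing a derivative before the function itself is a device of Cohen \cite{Co}, and the Taylor operator in Lemma \ref{Descent} is that of Zariski's lemma on derivations \cite{Z2}. As far as we know, the new points are the induction on a fixed flag of fields by means of $g/\partial_jg$, and the proof of Theorem \ref{Next}, in which one algebraic relation replaces Step II of \cite{BB} and the corresponding algorithm of \cite{C2}.

\section{Notations}\label{Not}

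We fix $k$, $K$, $K^*$ and $\nu$ as in Theorem \ref{Main}. The letter $L$ stands for any one of the fields $k$, $K$, $K^*$. All fields considered lie between $k$ and $K^*$, residue fields excepted, and are valued by $\nu$. For $0\ne f\in L$ we write $\dlog f=df/f\in\Omega_{L/k}$. As $k$ has characteristic zero, $\Omega_{K/k}\subset\Omega_{K^*/k}$.

A local ring $A$ has maximal ideal $m(A)$, residue field $k(A)$ and completion $\hat A$. An algebraic local ring of $L$ is a local ring, essentially of finite type over $k$, whose quotient field is $L$. Suppose that $\nu$ dominates such a ring $A$. Let $P$ be a nonzero prime with $A/P$ regular, and let $f\in P$ have least value. The localization of $A[P/f]$ at the center of $\nu$ is the monoidal transform of $A$ along $\nu$ with center $P$. It is regular if $A$ is.

We will use the following standard description. Suppose that $A$ is regular, $p_1,\ldots,p_q$ is part of a regular system of parameters, $P=(p_1,p_2)$ and $\nu(p_1)\ge\nu(p_2)$. Then the nonunits among $p_1/p_2,p_2,\ldots,p_q$ are part of a regular system of parameters of the transform.

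Main Theorems I and II of \cite{H}, applied to an affine model of $A$, give the following.

\begin{Theorem}[Hironaka]\label{Hir}
Suppose that $A$ is an algebraic local ring of $L$ dominated by $\nu$, and that $\Phi\subset L\setminus\{0\}$ is finite. There is a sequence of monoidal transforms $A\to A'$ along $\nu$ such that $A'$ is regular and has a regular system of parameters in which every element of $\Phi$ is a unit times a Laurent monomial.
\end{Theorem}

\section{Valuations}

Let $F$ be a field and let $T=\{t_1,\ldots,t_b\}$ be a set of nonzero elements of the valuation ring of $\nu$. We call $T$ \emph{independent over} $F$ if the positive values among the $\nu(t_i)$ are rationally independent modulo the value group of $F$, and the residues of the $t_i$ of value zero are algebraically independent over the residue field of $F$. In that case
\begin{equation}\label{eqGauss}
\nu\Big(\sum c_\alpha t^\alpha\Big)=\min\nu(c_\alpha t^\alpha)
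\end{equation}
for every polynomial with coefficients $c_\alpha\in F$. Indeed, the terms of least value have the same exponents in the $t_i$ of positive value, and the condition on residues prevents them from cancelling. Thus $T$ is algebraically independent over $F$, and the value group and residue field of $F(T)$ are generated over those of $F$ by the values and residues of the $t_i$ (cf.\ \cite{Bo}, Chapter VI, \S10.3). Algebraic extensions enlarge the value group only by torsion and the residue field only algebraically. Hence we have two rules.
\begin{enumerate}
\item[(V1)] A set independent over $F$ is independent over any field which is algebraic over a subfield of $F$.
\item[(V2)] A disjoint union $T'\cup T''$ is independent over $F$ if and only if $T'$ is independent over $F$ and $T''$ is independent over $F(T')$.
\end{enumerate}

We fix sets $\emptyset=T_k\subset T_K\subset T_{K^*}$ such that each $T_L$ is maximal among the subsets of $L$ independent over $k$. The positive values of $T_L$ are a rational basis of the value group of $L$, and the residues of its other elements are a transcendence basis of the residue field of $L$. In particular, $T_{K^*}\setminus T_K$ is independent over $K$.

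\section{Perron Transforms}

\begin{Definition}
Let $A$ be a regular algebraic local ring of $L$ dominated by $\nu$. Let $y=(y_1,\ldots,y_s)$ be part of a regular system of parameters, with rationally independent values. A \emph{monomial} of $A$ is an element $\epsilon y^\alpha$ of $L$, where $\epsilon$ is a unit of $A$ and $\alpha\in{\bf Z}^s$. We call $A$ a \emph{chart} of $L$, with \emph{boundary} $y$, if $T_L$ is contained in $A$ and consists of monomials.

A chart $B$, of the same or a larger field, \emph{lies over} $A$ if $A\subset B$ and the $y_i$ are monomials of $B$.
\end{Definition}

If $B$ lies over $A$, then $B$ dominates $A$ and all monomials of $A$ are monomials of $B$. If a product of elements of $A$ is a monomial, then so is each factor.

For a chart $A$, let $\Omega(A)$ be the $A$-submodule of $\Omega_{L/k}$ generated by the $da$, $a\in A$, and the $\dlog y_i$. It contains $\dlog\mu$ for every monomial $\mu$. It is generated by the $\dlog\mu$ with $\mu\in A$ a monomial, because every element of $A$ is a sum of units. If $B$ lies over $A$ then $\Omega(A)\subset\Omega(B)$. We call $z_1,\ldots,z_q\in m(A)$ \emph{free parameters} if $(y,z_1,\ldots,z_q)$ is part of a regular system of parameters.

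\begin{Lemma}\label{Omega}
Suppose that $A$ is a chart of $L$, and let $\mathfrak m=m(A)$.
\begin{enumerate}
\item $\Omega(A)$ is free, and its bases are bases of $\Omega_{L/k}$.
\item Elements $z_1,\ldots,z_q\in\mathfrak m$ are free parameters if and only if $dz_1,\ldots,dz_q$ is part of a basis of $\Omega(A)$.
\item The $\dlog t$, $t\in T_L$, are a basis of the $k(A)$-vector space
$$
W(A)=\Omega(A)/(\mathfrak m\,\Omega(A)+A\,d\mathfrak m).
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(y,w)$ be any regular system of parameters extending $y$, and let $\tau$ list the elements of $T_L$ of value zero. Their residues are a transcendence basis of $k(A)$, so $dy,dw,d\tau$ generate $\Omega_{A/k}$ by Nakayama's lemma. Thus $\dlog y,dw,\dlog\tau$ generate $\Omega(A)$ and span $\Omega_{L/k}$. Their number is $\dim A+\trdeg_kk(A)=\trdeg_kL$, so they are a basis of both. This proves (1) and the direct implication in (2). For the converse, if $\sum a_iz_i\in(y)+\mathfrak m^2$ then $\sum a_i\,dz_i\in\mathfrak m\,\Omega(A)$, which forces all $a_i$ into $\mathfrak m$.

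The space $W(A)$ has the basis $\dlog y,\dlog\tau$, and in it the differential of any unit is a combination of the $\dlog\tau$. The elements of $T_L$ of positive value are monomials whose exponents form an invertible $s\times s$ matrix over ${\bf Q}$. This gives (3).
\end{proof}

The next lemma is well known (cf.\ \cite{Z1}, \cite{G}).

\begin{Lemma}\label{Perron}
Suppose that $A$ is a regular algebraic local ring dominated by $\nu$, and that $p=(p_1,\ldots,p_q)$ is part of a regular system of parameters. Let $\Phi$ be a finite set of Laurent monomials in $p$ of nonnegative value. Then there are a sequence of monoidal transforms $A\to A'$ along $\nu$ and a basis $p'$ of the group of Laurent monomials in $p$ such that $A'$ is a localization of $A[p']$, $\Phi\subset A'$, and the nonunits among the $p'_i$ have rationally independent values and are part of a regular system of parameters of $A'$.
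\end{Lemma}

\begin{proof}
We only blow up ideals generated by two nonunits $p_i,p_j$ of the current basis. If $\nu(p_i)\ge\nu(p_j)$, we then replace $p_i$ by $p_i/p_j$. The nonunits remain part of a regular system of parameters.

Let $\mu$ be a Laurent monomial with $\nu(\mu)\ge0$, and consider its exponents at the nonunits. Suppose that the largest is $a>0$ and the smallest is $b<0$, and blow up two parameters with these exponents. One of the two exponents is replaced by $a+b$, which lies strictly between $b$ and $a$. So either the difference between the largest and smallest exponents drops, or it is unchanged and the number of nonunits with exponent $a$ or $b$ drops. Eventually no two exponents have opposite signs. They are then nonnegative, as $\nu(\mu)\ge0$, and $\mu$ lies in the ring. We do this for each element of $\Phi$.

If the values of the nonunits are now rationally dependent, apply the same procedure to a nontrivial Laurent monomial in them of value zero. It becomes a unit, which is only possible if the number of nonunits has dropped. After finitely many repetitions the values are independent.
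\end{proof}

Let $A$ be a chart. Applying Lemma \ref{Perron} to $p=y$ gives a \emph{toric transform} of $A$. Applying it to $p=(y,z)$, where $z$ is a free parameter, gives a \emph{transform at} $z$. In both cases $A'$ is a chart lying over $A$, whose boundary consists of the nonunits among the $p_i'$. In the second case $z$ is a monomial of $A'$. Since $A'$ is a localization of $A[p']$, and the $\dlog p_i'$ generate the same group as the $\dlog p_i$, we have in the two cases
\begin{equation}\label{eqOmega}
\Omega(A')=A'\,\Omega(A)\qquad\text{and}\qquad\Omega(A')=A'\,\Omega(A)+A'\dlog z .
\end{equation}

From now on we often keep the same letter for a chart after transforming it. Ideals are extended to the new ring.

\begin{Lemma}\label{Toric}
Suppose that $B$ is a chart of $L$. Each of the following can be achieved by a toric transform of $B$.
\begin{enumerate}
\item A given nonzero ideal generated by monomials is generated by one monomial.
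\item A given nonempty sum $h=\sum c_\alpha t^\alpha$ is a monomial, provided that $t\subset T_L$ is independent over a field $F$ and that the $c_\alpha$ are monomials of $B$ belonging to $F$.
\item $B$ lies over $A'$, provided that $B$ lies over $A$ and that $A'$ is a toric transform of $A$, or a transform of $A$ at an element which is a monomial of $B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{Perron}, finitely many monomials of nonnegative value can be brought into $B$. For (1), take the quotients of the generators by one of least value. For (2), take the quotients of the terms by a term $\mu$ of least value. Then $h/\mu\in B$ has value zero by (\ref{eqGauss}), so it is a unit. For (3), take the elements $p_i'$ which define $A'$.
\end{proof}

\section{Steps of level $j$}

\begin{Definition}\label{Frame}
Let $A$ be a chart of $L$ and let $u_1,\ldots,u_N\in A$ be monomials. Write $F_j$ for the algebraic closure of $k(u_1,\ldots,u_j)$ in $L$. We call $(u_1,\ldots,u_N)$ a \emph{frame} of $A$ if
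\begin{enumerate}
\item[(i)] $\dlog u_1,\ldots,\dlog u_N$ is a basis of $\Omega(A)$, and
\item[(ii)] $T_L\setminus F_j$ is independent over $F_j$ for $0\le j\le N$.
\end{enumerate}
\end{Definition}

By Lemma \ref{Omega}(3), (V1) and (V2), any ordering of $T_L$ can be continued to a frame.

A frame is a transcendence basis of $L$. The derivations $\partial_i=u_i\,\partial/\partial u_i$ commute and form the basis dual to (i). Hence $\partial_iA\subset A$, and $\partial_i\mu/\mu\in A$ for every monomial $\mu$. The field $F_j$ is the common kernel of $\partial_{j+1},\ldots,\partial_N$, so $\partial_jF_j\subset F_j$. An ideal $I$ of $A$ is \emph{$j$-stable} if $\partial_iI\subset I$ for all $i>j$. An ideal generated by monomials is $0$-stable.

We say that $z\in m(A)$ has \emph{level} $j\ge1$ if $z\in F_j$ and $\partial_jz$ is a unit. Then $dz$ can replace $\dlog u_j$ in the basis (i), so $z$ is a free parameter. A \emph{step of level} $j$ is a transform at such a $z$, together with the replacement of $u_j$ by $z$. No field $F_i$ changes, so by (\ref{eqOmega}) the result is again a framed chart. The derivations $\partial_i$ with $i>j$ do not change, and $\partial_j$ becomes $(z/\partial_jz)\partial_j$. A \emph{step of level} $0$ is a toric transform, with the frame kept. Thus:
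\begin{enumerate}
\item[$(*)$] Steps of level $\le j$ preserve all the $F_i$ and the derivations $\partial_{j+1},\ldots,\partial_N$. If $j\ge1$, they multiply $\partial_j$ by a monomial belonging to the new chart.
\end{enumerate}

In the rest of this section $A$ is a framed chart of $L$ and $0\le j\le N$.

\begin{Lemma}\label{Slice}
There are $t_1,\ldots,t_b\in T_L\setminus F_j$ and $w_1,\ldots,w_d\in m(A)$ such that
$$
\dlog u_1,\ldots,\dlog u_j,\ \dlog t_1,\ldots,\dlog t_b,\ dw_1,\ldots,dw_d
$$
is a basis of $\Omega(A)$. The ideal $P=(w_1,\ldots,w_d)$ is prime, and $A/P$ has transcendence degree $j+b$ over $k$. If $A'$ is obtained from $A$ by steps of level $\le j$, then $PA'$ contains no monomial.
\end{Lemma}

\begin{proof}
By Lemma \ref{Omega}(3) and Nakayama's lemma, $\Omega(A)$ is generated by $d\,m(A)$ and the $\dlog t$, $t\in T_L$. If $t\in F_j$, then $\dlog t$ is an $A$-linear combination of $\dlog u_1,\ldots,\dlog u_j$. So a basis of the stated form exists. The $w_i$ are free parameters, so $P$ is a prime of height $d=N-j-b$.

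Let $D_1,\ldots,D_d$ be the last $d$ members of the dual basis. They kill $u_1,\ldots,u_j$, so they are $A$-linear combinations of $\partial_{j+1},\ldots,\partial_N$. By $(*)$ they map $\Omega(A')$ into $A'$. Hence $dw_1,\ldots,dw_d$ is part of a basis of $\Omega(A')$, and the $w_i$ are free parameters of $A'$. Thus $PA'$ is a prime containing no member of the boundary.
\end{proof}

\begin{Lemma}\label{Descent}
Suppose that $I$ is a nonzero $j$-stable ideal of $A$. There is a nonzero $c\in k[u_1,\ldots,u_j]$ with the following property. If $A'$ is a chart of $L$ lying over $A$ in which $c$ is a monomial, then after toric transforms of $A'$ the ideal $IA'$ is generated by a monomial.
\end{Lemma}

\begin{proof}
Take $t$, $w$, $P$ and $D_i$ as in Lemma \ref{Slice}, and set $C=k[u_1,\ldots,u_j,t]\subset A$. The $D_i$ are the partial derivatives $\partial/\partial w_i$ for the transcendence basis $(u_1,\ldots,u_j,t,w)$. They commute, and they preserve $A$ and $I$. By the Leibniz rule,
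$$
\pi(g)=\sum_{\alpha\in{\bf N}^d}\frac{(-w)^\alpha}{\alpha!}D^\alpha g
$$
defines a ring homomorphism $\pi:A\to\hat A$. It fixes $C$ and kills $P$, and the binomial formula gives
$$
g=\sum_{\alpha\in{\bf N}^d}\frac{w^\alpha}{\alpha!}\,\pi(D^\alpha g).
$$
Ideals of $\hat A$ are closed, so these two formulas show that $I\hat A=\pi(I)\hat A$. Choose $g_1,\ldots,g_q\in I\setminus P$ such that the $\pi(g_i)$ generate $I\hat A$.

We have $C\cap P=0$, since $\pi$ fixes $C$ and kills $P$. Comparing transcendence degrees, we see that the domain $A/P$ is algebraic over $C$. The constant term of an equation of least degree for $g_i$ modulo $P$ is a nonzero element $h_i\in C\cap(g_iA+P)$. Applying $\pi$, we find that $\pi(g_i)$ divides $h_i$ in $\hat A$. Write the $h_i$ as polynomials in $t$ over $k[u_1,\ldots,u_j]$, and let $c$ be the product of all their nonzero coefficients.

If $c$ is a monomial of $A'$, so is each of these coefficients. By Definition \ref{Frame}(ii) and Lemma \ref{Toric}(2), the $h_i$ are monomials after toric transforms. The image of $\pi(g_i)$ in $\hat{A'}$ divides $h_i$, so it is a unit times a product of powers of the boundary parameters. These products generate $I\hat{A'}$, and hence $IA'$, by faithful flatness. We conclude with Lemma \ref{Toric}(1).
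\end{proof}

\begin{Lemma}\label{Quotient}
Suppose that $g\in A$ and that the ideal $(\partial_{j+1}g,\ldots,\partial_Ng)$ is generated by a monomial $\mu$. Then $(g,\mu)$ is $j$-stable. Suppose further that $A'$ is obtained by steps of level $\le j$ and that $(g,\mu)A'$ is generated by a monomial. Then either $g$ is a monomial of $A'$, or $g/\mu\in m(A')$ and $\partial_i(g/\mu)$ is a unit of $A'$ for some $i>j$.
\end{Lemma}

\begin{proof}
For $i>j$, both $\partial_ig$ and $\partial_i\mu$ are multiples of $\mu$, which gives stability. As $A'$ is local, one of $g$, $\mu$ generates $(g,\mu)A'$. If $g$ does, it is a monomial. If not, then $g/\mu\in m(A')$. Choose $i>j$ such that $\partial_ig/\mu$ is a unit. Then
$$
\partial_i\Big(\frac g\mu\Big)=\frac{\partial_ig}{\mu}-\frac g\mu\cdot\frac{\partial_i\mu}{\mu}
$$
is a unit.
\end{proof}

\begin{Remark}\label{Newton}
If $g\in A\cap F_{j+1}$ and $\partial_{j+1}g$ is a monomial, the lemma applies with $\mu=\partial_{j+1}g\in F_{j+1}$. The second alternative then says that $g/\partial_{j+1}g$ has level $j+1$.
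\end{Remark}

\section{Moves of level $j$}

\begin{Definition}
An \emph{$l$-pair} $(A,B)$ consists of a framed chart $A$ and a framed chart $B$ lying over it, whose frames have the same first $l$ members. A \emph{move of level} $j$ is defined as follows.
\begin{enumerate}
\item If $j>l$, it is a step of $B$ of level $j$.
\item If $1\le j\le l$, it is a step of $A$ at an element $z$ of level $j$, together with a step of $B$ at $z$, followed by a toric transform after which $B$ lies over the new $A$.
\item If $j=0$, it consists of toric transforms of $A$ and $B$, possibly trivial, after which $B$ lies over $A$.
\end{enumerate}
\end{Definition}

In (2), $dz$ is a combination of $\dlog u_1,\ldots,\dlog u_j$ whose last coefficient is a unit of $A$, where $u_1,\ldots,u_j$ are common to the two frames. So $z$ has level $j$ in $B$ too. Moves take $l$-pairs to $l$-pairs. By Lemma \ref{Toric}(3), every step of $A$ of level $j\le l$ is part of a move of level $j$.

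The field $k$ is a chart with empty frame. So any framed chart $A$ gives a $0$-pair $(k,A)$, whose moves are just the steps of $A$. For a pair $(A,B)$, the symbols $u_i$, $\partial_i$, $F_j$ and $N$ always refer to $B$.

\begin{Theorem}\label{Princ}
Suppose that $(A,B)$ is an $l$-pair. Let $I$ be a nonzero $j$-stable ideal of $B$, or a nonzero $j$-stable ideal of $A$ with $j\le l$. Then after moves of level $\le j$ the ideal $I$ is generated by a monomial.
\end{Theorem}

\begin{proof}
The statement for an ideal of $A$ follows from the statement for the second member of the $0$-pair $(k,A)$, with the same $j$, by completing steps of $A$ to moves. For ideals of $B$ we use induction on $j$, for all pairs at once. By Lemma \ref{Descent}, it suffices to make a given nonzero $c\in k[u_1,\ldots,u_j]$ a monomial of $B$. If $j=0$, then $c$ is a unit.

Suppose that $j>l$. Let $\partial$ denote the present $\partial_j$. The elements $c,\partial c,\partial^2c,\ldots$ lie in $B\cap F_j$ and generate a $(j-1)$-stable ideal. By induction, this ideal is generated by a monomial after moves of level $\le j-1$. As $B$ is local, some $\partial^ec$ is then a monomial. By descending induction on $e$, it remains to show that if $g\in B\cap F_j$ and $\partial g$ is a monomial, then moves of level $\le j$ make $g$ a monomial.

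By $(*)$, the current $\partial_j$ is a monomial times $\partial$, so $\partial_jg$ is a monomial. The ideal $(g,\partial_jg)$ is $(j-1)$-stable by Lemma \ref{Quotient}, and by induction it is generated by a monomial after moves of level $\le j-1$. By Remark \ref{Newton}, either $g$ is now a monomial, or $z=g/\partial_jg$ has level $j$. In the second case a step at $z$ makes $z$, and hence $g$, a monomial.

Finally, suppose that $1\le j\le l$. Then $cA$ is a $j$-stable ideal of $A$. By the case just proven, applied to $(k,A)$, steps of level $\le j$ make $c$ a monomial of $A$. Completing them to moves makes $c$ a monomial of $B$.
\end{proof}

\begin{Lemma}\label{Diff}
Suppose that $(A,B)$ is an $l$-pair and $x\in B\setminus F_l$. After a sequence of moves, the ideal $(\partial_{l+1}x,\ldots,\partial_Nx)$, formed with the new derivations, is generated by a monomial.
\end{Lemma}

\begin{proof}
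Let $J_j=(\partial_{j+1}x,\ldots,\partial_Nx)$, always formed in the current frame. We arrange, for $j=N,\ldots,l$ in turn, that $J_j$ is generated by a possibly empty set of monomials. This holds for $J_N=0$. Suppose that it holds for some $j>l$, and set $I=J_j+(\partial_jx)$. For $i>j$ we have
$$
\partial_i\partial_jx=\partial_j\partial_ix\in\partial_jJ_j\subset J_j,
$$
so $I$ is $j$-stable. If $I=0$ there is nothing to do. Otherwise apply Theorem \ref{Princ} to $I$. By $(*)$, this preserves the generators of $J_j$ and multiplies $\partial_j$ by a monomial $\mu$ belonging to the new chart. The new $J_{j-1}$ is therefore $J_j+\mu I$, which is generated by monomials. At the end $J_l\ne0$, since $x\notin F_l$, and we apply Lemma \ref{Toric}(1).
\end{proof}

\section{Monomialization}

In this section $A$ is a framed chart of $K$ and $B$ is a chart of $K^*$ lying over $A$. We write $(x_1,\ldots,x_M)$ for the frame of $A$, where $M=\trdeg_kK$, and $\theta_i$ and $E_j$ for its derivations and fields.

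\begin{Lemma}\label{Extend}
Suppose that $T_K\subset E_l$ and that $\dlog x_1,\ldots,\dlog x_l$ is part of a basis of $\Omega(B)$. Then $B$ has a frame which makes $(A,B)$ an $l$-pair.
\end{Lemma}

\begin{proof}
Let $T_{K^*}\setminus T_K=\{t_1,\ldots,t_b\}$. By Lemma \ref{Omega}(3), the image of $\Omega(A)$ in $W(B)$ lies in the span of $\dlog T_K$, and the $\dlog t_i$ are linearly independent modulo this span. So $x_1,\ldots,x_l,t_1,\ldots,t_b$ can be continued to a sequence of monomials in $B$ satisfying Definition \ref{Frame}(i).

We check (ii) using (V1), (V2) and the independence of $\{t_1,\ldots,t_b\}$ over $K$. For $j\le l$, the field $F_j$ is algebraic over $E_j$, and $(T_K\setminus E_j)\cup\{t_1,\ldots,t_b\}$ is independent over $E_j$. For $j=l+i$ with $i\le b$, the field $F_j$ contains $T_K$ and $t_1,\ldots,t_i$, and it is algebraic over a subfield of $K(t_1,\ldots,t_i)$, over which $\{t_{i+1},\ldots,t_b\}$ is independent. For larger $j$ we have $T_{K^*}\subset F_j$.
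\end{proof}

\begin{Theorem}\label{Next}
Suppose that $(A,B)$ is an $l$-pair with $T_K\subset E_l$ and $l<M$. Then there is an $(l+1)$-pair, with the same fields $E_j$, whose charts lie over $A$ and $B$ and are obtained from them by monoidal transforms along $\nu$.
\end{Theorem}

\begin{proof}
Set $x=x_{l+1}$ and $\theta=\theta_{l+1}$. Moves change neither of them, and $x\notin F_l$. By Lemma \ref{Diff}, we may assume that $(\partial_{l+1}x,\ldots,\partial_Nx)$ is generated by a monomial. By the chain rule,
\begin{equation}\label{eqChain}
\partial_ig=\frac{\theta g}{x}\,\partial_ix\qquad\text{for }g\in E_{l+1}\text{ and }i>l.
\end{equation}
Call an $l$-pair $(A',B')$ \emph{admissible} if $A'$ is obtained from $A$ by steps of level $\le l+1$, and $B'$ from $B$ by steps of level $\le l$. Moves of level $\le l$ preserve admissibility. By $(*)$, the derivations $\partial_i$, $i>l$, are the same for $B'$ as for $B$, and the $(l+1)$-st derivation $\theta'$ of $A'$ is a monomial times $\theta$.

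\smallskip
\emph{Part 1. There is a nonzero $f\in A\cap E_{l+1}$ which is not a monomial of $A'$ for any admissible pair.}

Apply Lemma \ref{Slice} to $B$ with $j=l$, obtaining $t_1,\ldots,t_b$ and $P$. The $l+b+1$ elements $x_1,\ldots,x_{l+1},t_1,\ldots,t_b$ are algebraically dependent modulo $P$. So $P$ contains a nonempty sum
$$
h=\sum c_\alpha t^\alpha,\qquad 0\ne c_\alpha\in k[x_1,\ldots,x_{l+1}].
$$
Let $f=\prod c_\alpha$. The $t_i$ lie outside $T_K$, since $T_K\subset F_l$, so they are independent over $K$. If $f$ were a monomial of $A'$, the $c_\alpha$ would be monomials of $B'$. By Lemma \ref{Toric}(2), $h$ would be a monomial after a toric transform of $B'$. This contradicts the last assertion of Lemma \ref{Slice}.

\smallskip
\emph{Part 2. There are an admissible pair $(A',B')$ and an element $z$ of level $l+1$ in $A'$ such that $z=\mu w$, where $\mu$ is a monomial of $B'$, $w\in m(B')$, and $\partial_iw$ is a unit for some $i>l$.}

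The elements $f,\theta f,\theta^2f,\ldots$ generate an $l$-stable ideal of $A$. By Theorem \ref{Princ}, some $\theta^ef$ is a monomial of $A'$ for some admissible pair $(A',B')$. Choose $e$ and the pair with $e$ as small as possible. By Part 1, $e\ge1$. Then $g=\theta^{e-1}f\in A\cap E_{l+1}$ is not a monomial in the first chart of any admissible pair, while $\theta'g$ is a monomial of $A'$.

Apply Theorem \ref{Princ} and Remark \ref{Newton} to the $l$-stable ideal $(g,\theta'g)$ of $A'$. After moves of level $\le l$, the element $z=g/\theta'g$ has level $l+1$ in $A'$. This remains true under further moves of level $\le l$.

Since $\theta'z$ is a unit, $\theta z$ is a monomial. So by (\ref{eqChain}) the ideal $(\partial_{l+1}z,\ldots,\partial_Nz)$ of $B'$ is generated by a monomial $\mu$. Apply Theorem \ref{Princ} and Lemma \ref{Quotient} to the $l$-stable ideal $(z,\mu)$ of $B'$. After moves of level $\le l$, either $w=z/\mu$ has the required properties, or $z$ is a monomial of $B'$. In the latter case, a step of $A'$ at $z$ and a toric transform of $B'$ (Lemma \ref{Toric}(3)) would give an admissible pair in whose first chart $g=z\,\theta'g$ is a monomial. This is excluded.

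\smallskip
\emph{Part 3. Conclusion.}

Let $u_1,\ldots,u_N$ be the frame of $B'$. The $\dlog u_q$ with $q\ne i$, together with $dw$, are a basis of $\Omega(B')$. In particular $w$ is a free parameter. Let $a\in B'$ be the coefficient of $dw$ when $\dlog\mu$ is written in this basis. Let $A''$ be obtained from $A'$ by a step at $z$, and let $B''$ be a transform of $B'$ at $w$. Then $z=\mu w$ is a monomial of $B''$, so after a toric transform $B''$ lies over $A''$.

By (\ref{eqOmega}), the $\dlog u_q$ with $q\ne i$, together with $\dlog w$, are a basis of $\Omega(B'')$. The coefficient of $\dlog w$ in
$$
\dlog z=\dlog w+\dlog\mu
$$
is the unit $1+aw$. Since $i>l$, it follows that $\dlog x_1,\ldots,\dlog x_l,\dlog z$ is part of a basis of $\Omega(B'')$. The frame of $A''$ begins with $x_1,\ldots,x_l,z$, so Lemma \ref{Extend} makes $(A'',B'')$ an $(l+1)$-pair.
\end{proof}

\begin{Theorem}\label{Final}
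With the assumptions of Theorem \ref{Main}, let $r$ and $s$ be the rational ranks of $\nu$ on $K$ and $K^*$, and let $I$ be a nonzero ideal of $S$. Then there are sequences of monoidal transforms $R\to R'$ and $S\to S'$ along $\nu$, with $R'$ and $S'$ regular and $S'$ dominating $R'$, and regular systems of parameters $(x_1',\ldots,x_m')$ of $R'$ and $(y_1',\ldots,y_n')$ of $S'$, such that
$$
\begin{array}{rll}
x_i'&=\delta_i\,(y_1')^{c_{i1}}\cdots(y_s')^{c_{is}}&\text{ for }1\le i\le r,\\
x_{r+i}'&=y_{s+i}'&\text{ for }1\le i\le m-r.
\end{array}
$$
Here the $\delta_i$ are units of $S'$, the values of $y_1',\ldots,y_s'$ are rationally independent, and $(c_{ij})$ is a matrix of nonnegative integers of rank $r$. Further, $IS'$ is generated by a monomial in $y_1',\ldots,y_s'$.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{Hir} to $R$ and $T_K$. Then apply Lemma \ref{Perron} to the resulting regular system of parameters and Laurent monomials. This gives a chart $A$ of $K$. It is a localization of $k[G]$ for a finite set $G$ of nonzero elements.

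Do the same with $S$ and the set consisting of $T_{K^*}$, $G$, the boundary of $A$, and finitely many nonzero generators of $I$. This gives a chart $B$ of $K^*$ which lies over $A$. By Lemma \ref{Toric}(1) we may assume that $IB$ is generated by a monomial, and this persists in all charts lying over $B$.

Choose frames of $A$ and $B$ which begin with $T_K$, in the same order. Then $(A,B)$ is an $l$-pair with $l=|T_K|$ and $T_K\subset E_l$. Repeated use of Theorem \ref{Next} leads to an $M$-pair $(R',S')$. One basis of $\Omega(R')$, and therefore every basis, is then part of a basis of $\Omega(S')$.

Let $x_1',\ldots,x_r'$ and $y_1',\ldots,y_s'$ be the boundaries, and complete the first to a regular system of parameters $(x_1',\ldots,x_m')$ of $R'$. By Lemma \ref{Omega}(2), applied to $R'$ and then to $S'$, the elements $x_{r+1}',\ldots,x_m'$ are free parameters of $S'$. So we may take them as $y_{s+1}',\ldots,y_{s+m-r}'$. The elements $x_1',\ldots,x_r'$ are monomials of $S'$ which belong to $S'$, so their exponents $c_{ij}$ are nonnegative. The matrix $(c_{ij})$ has rank $r$ because their values are rationally independent.
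\end{proof}

The full $m\times n$ matrix of exponents in Theorem \ref{Final} has rank $r+(m-r)=m$. Taking $I=S$, we obtain Theorem \ref{Main}.

\end{document}
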